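\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Biharmonic submanifolds of constant curvature]
{Biharmonic integral and Lagrangian submanifolds of constant
sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the proper-biharmonic integral submanifolds of maximum
dimension and constant sectional curvature in Sasakian space forms,
and the proper-biharmonic Lagrangian submanifolds of constant
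sectional curvature in complex space forms. The results are local,
hold in every dimension $n\geq 2$ and assume nothing about the mean
curvature. Up to congruence there are exactly $n$ such submanifolds
in $\mathbb{C}P^n$, all flat tori, and there are none in
$\mathbb{C}^n$ or $\mathbb{C}H^n$. In particular, the conjectures of
Chen and of Balmu\c{s}, Montaldo and Oniciuc hold for these classes.
\end{abstract}

\maketitle

\section{Introduction}

A map $\psi:(M,g)\to(N,h)$ between Riemannian manifolds is
\textit{harmonic} when its tension field
$\tau(\psi)=\trace\nabla d\psi$ vanishes (see \cite{ES}). It is
\textit{biharmonic} when it is a critical point of
$$
E_2(\psi)=\frac12\int_M|\tau(\psi)|^2\ v_g,
$$
which, as Jiang showed in \cite{J}, amounts to
$$
\tau_2(\psi)=-\Delta\tau(\psi)-\trace R^N(d\psi,\tau(\psi))d\psi=0.
$$
A submanifold is biharmonic if its inclusion map is, and
\textit{proper-biharmonic} if it is also non-minimal.

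Two conjectures have guided much of the work on these submanifolds.
Chen \cite{C} conjectured that in Euclidean spaces they are all
minimal, and Balmu\c{s}, Montaldo and Oniciuc \cite{BMO} that in
spheres they have constant mean curvature. Chen's conjecture was
recently proved for hypersurfaces \cite{FHY1,W1}, for submanifolds
with parallel normalized mean curvature vector field \cite{FHY2} and
for surfaces \cite{W2}. Much less is known when both the dimension
and the codimension are large.

The integral submanifolds $M^n$ of a Sasakian space form
$N^{2n+1}(c)$ and the Lagrangian submanifolds of a complex space form
are natural classes of this kind. For $n=2$, Sasahara classified the
proper-biharmonic integral surfaces \cite{S1}, and the Lagrangian
ones with constant mean curvature \cite{S2}. For $n=3$, Fetcu and
Oniciuc \cite{FO} classified the $\mathcal{C}$-parallel ones in
$N^7(c)$ and the parallel ones in $\mathbb{C}P^3$. In arbitrary
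dimension, the biharmonic members of two special families are known:
the standard flat tori \cite{Z,FLMO} and the $H$-umbilical Lagrangian
submanifolds \cite{MU,S3}. The closest result to ours is that of Fu,
Luo and Oniciuc \cite{FLO}, who classified the proper-biharmonic
Lagrangian surfaces of constant Gaussian curvature.

Our aim is to find, for every $n\geq2$, all proper-biharmonic
submanifolds of constant sectional curvature in both classes. This
intrinsic hypothesis does not make the immersion rigid: even with the
curvature prescribed, such immersions may depend on arbitrary
functions (see \cite{CDVV}). We prove that a proper-biharmonic one is
flat, with parallel cubic form. It comes from a product of $n+1$
circles in $\mathbb{S}^{2n+1}$ whose radii take exactly two values
$\rho\neq\rho'$, where
$$
\frac1{\rho^2}+\frac1{\rho'^2}=2(n+3)-\frac{16}{c+3}
\qquad\text{or}\qquad
\frac1{\rho^2}+\frac1{\rho'^2}=2(n+3),
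$$
in the integral and in the Lagrangian case, respectively. We do not
settle the two conjectures in general, or for all Lagrangian
submanifolds. The curvature hypothesis is essential to our proof.

In Section 2 we describe the cubic form of a submanifold of constant
curvature. In Section 3 we write the two biharmonic equations as one
intrinsic system. Section 4 is the core of the paper, and shows that
the trace of the cubic form is parallel. Generically this follows
from a polynomial interpolation argument. In the degenerate cases we
find curves along which the structure equations can be integrated,
and compare the poles of the resulting meromorphic functions.
Analytic continuation along curves was used for biharmonic
submanifolds in \cite{FHY1,FHY2}, and a comparison of poles, of a
different kind, in \cite{W2}. Sections 5 and 6 contain the two
classification theorems.

\medskip
\noindent\textbf{Conventions.} All objects are smooth, $M$ is
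connected and its metric is denoted by $\ip{\,}{\,}$. We write
$(X\otimes Y)Z=\ip{Y}{Z}X$ and $X\wedge Y=X\otimes Y-Y\otimes X$, and
we identify an endomorphism $L$ with the bilinear form
$L(X,Y)=\ip{LX}{Y}$.

\section{Preliminaries}

\subsection{Integral and Lagrangian submanifolds}
We refer to \cite{B,FO} for the basic facts. We consider
submanifolds $M^n$, $n\geq 2$, of two types.
\begin{itemize}
\item[(S)] $M$ is an integral submanifold of a Sasakian space form
$(N^{2n+1}(c),\varphi,\xi,\eta,g)$, that is, $\eta$ vanishes on $TM$.
We put $J=\varphi$ and $\eps=\frac{c+3}{4}$.
\item[(L)] $M$ is a Lagrangian submanifold of a complex space form
with complex structure $J$ and holomorphic sectional curvature
$4\eps$.
\end{itemize}
In both cases the second fundamental form is $B(X,Y)=JA_XY$, where
$A_X$ stands for the shape operator in the direction $JX$. The
\textit{cubic form} $C(X,Y,Z)=\ip{A_XY}{Z}$ is totally symmetric, and
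so is $\Omega=\nabla C$, by the Codazzi equation. The condition
$\Omega=0$ means that $M$ is $\mathcal{C}$-parallel in case (S) and
parallel in case (L). The Gauss equation is
$R(X,Y)=\eps X\wedge Y+[A_X,A_Y]$. We put
$$
V=\sum_i A_{e_i}e_i,\quad P=A_V,\quad S=\nabla V,\quad
f=\trace S,\quad w=|V|^2,
$$
where $\{e_i\}$ is an orthonormal frame. Then $nH=JV$, where $H$ is
the mean curvature vector field, and $\trace A_X=\ip{V}{X}$. The
operator $S$ is symmetric, being a trace of $\Omega$. For an
endomorphism $L$ we define a vector field $\Theta(L)$ by
$\ip{\Theta(L)}{X}=\trace(A_XL)$.

\subsection{The cubic form in constant curvature}
If $M$ has constant sectional curvature $K$ and $\delta=\eps-K$, then
\begin{equation}\label{gauss}
[A_X,A_Y]=-\delta\,X\wedge Y.
\end{equation}
In this subsection we use only \eqref{gauss}, with $\delta$ constant,
and the symmetry of $C$ and $\Omega$. A contraction of \eqref{gauss}
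gives
\begin{equation}\label{ric}
\Theta(A_Y)=PY+(n-1)\delta Y.
\end{equation}
We call a vector field $U$ \textit{principal} if
$A_U=U\otimes U-\delta I$. These fields correspond to the canonical
coordinates of a Frobenius manifold (see \cite{D}), and the next two
lemmas adapt standard arguments from that theory.

\begin{lemma}\label{principal}
Let $U_a$ be principal vector fields with $V=\sum_aU_a$,
$T_a=|U_a|^2+\delta>0$ and $\ip{U_a}{U_b}=-\delta$ for $a\neq b$. Put
$D_a=\nabla U_a$ and $\gamma_{ab}=\frac12U_b(T_a)$. Then $D_a$ is
symmetric, $D_a(U_a,U_b)=\gamma_{ab}$ and, for distinct indices,
\begin{gather*}
D_a(U_b,U_c)=0,\qquad D_b(U_a,U_a)=-\gamma_{ab},\\
T_b\gamma_{ab}=T_a\gamma_{ba},\qquad
S(U_a,U_b)=\gamma_{ab}+\gamma_{ba}.
\end{gather*}
\end{lemma}

\begin{proof}
Differentiating the definition of a principal field we get
\begin{equation}\label{dprinc}
\Omega(Z,X,Y,U_a)=D_a(Z,X)\ip{U_a}{Y}+D_a(Z,Y)\ip{U_a}{X}-D_a(Z,A_XY).
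\end{equation}
For $Y=U_a$ this reads
\begin{equation}\label{dprinc2}
\Omega(Z,X,U_a,U_a)=T_aD_a(Z,X),
\end{equation}
so $D_a$ is symmetric. Since $\ip{U_a}{U_b}$ is constant,
$D_aU_b=-D_bU_a$ for $a\neq b$, which gives the second formula. On
distinct indices $D_a(U_b,U_c)$ is skew in $a,b$ and symmetric in
$b,c$, hence zero. The third formula follows by computing
$\Omega(U_a,U_a,U_b,U_b)$ in two ways from \eqref{dprinc2}, and the
last one from $S=\sum_aD_a$.
\end{proof}

\begin{lemma}\label{positive}
If $\delta>0$, then locally there are principal fields
$U_0,\dots,U_n$ as in Lemma~\ref{principal}, and
\begin{equation}\label{parseval}
\sum_a\frac{\delta}{T_a}=1,\qquad\sum_a\frac{U_a}{T_a}=0,\qquad
\sum_a\frac{U_a\otimes U_a}{T_a}=I.
\end{equation}
If moreover $S=0$, then these fields are parallel, $M$ is flat and
$\Omega=0$.
\end{lemma}

\begin{proof}
On the orthogonal sum $\mathbb{R}\mathbf{1}\oplus T_xM$, with
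$|\mathbf{1}|^2=1/\delta$, define $L_X\mathbf{1}=X$ and
$L_XY=\delta\ip{X}{Y}\mathbf{1}+A_XY$. These operators are symmetric,
and they commute by \eqref{gauss}. A common eigenvector orthogonal to
$\mathbf{1}$ would be orthogonal to every $L_X\mathbf{1}=X$, which is
impossible. Thus the common eigenspaces are $n+1$ orthogonal lines,
depending smoothly on $x$ and spanned by vectors
$u_a=\delta\mathbf{1}+U_a$. The eigenvalue of $L_X$ on $u_a$ is
$\ip{U_a}{X}$, and the eigenvector equation says that $U_a$ is
principal. Orthogonality gives $\ip{U_a}{U_b}=-\delta$, the trace of
$L_X$ gives $V=\sum_aU_a$, and Parseval's identity, with
$|u_a|^2=T_a$, gives \eqref{parseval}.

If $S=0$, Lemma~\ref{principal} yields $\gamma_{ab}=0$ for $a\neq b$.
So $D_a(U_b,U_c)=0$ for all $b,c\neq a$. By \eqref{parseval} these
fields span $TM$, and therefore $D_a=0$.
\end{proof}

For $V=0$, the last assertion is due to Ejiri \cite{E}.

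\section{The biharmonic equation for integral and Lagrangian
submanifolds}

Put $\kappa=(n+3)\eps-4$ in case (S) and $\kappa=(n+3)\eps$ in case
(L). In both cases $\kappa>0$ implies $\eps>0$.

\begin{proposition}\label{equation}
The submanifold $M$ is biharmonic if and only if
\begin{align}
&2\Theta(S)+SV=0,\label{tan}\\
&\Div S=\Theta(P)-\kappa V\label{nor}
\end{align}
and, in case \textup{(S)}, also $f=0$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.1]{FO} in case (S), and by \cite{FLMO,MU} in case
(L), $M$ is biharmonic if and only if
$$
\Delta^\perp H+\trace B(\cdot,A_H\cdot)=\kappa_0H,\qquad
4\trace A_{\nabla^\perp_{(\cdot)}H}(\cdot)+n\grad|H|^2=0.
$$
Here $\Delta^\perp=-\trace(\nabla^\perp)^2$, and
$\kappa_0=(n+3)\eps-3$ in case (S), $\kappa_0=(n+3)\eps$ in case (L).
In case (L) we have $\nabla^\perp_XJV=JSX$, and the result follows.
In case (S) we have $\nabla^\perp_XJY=J\nabla_XY+\ip{X}{Y}\xi$,
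$\nabla^\perp_X\xi=-JX$ and $A_\xi=0$. Hence
$\Delta^\perp JV=J(V-\Div S)-2f\xi$, and the result follows again.
\end{proof}

\begin{corollary}\label{conseq}
Let $M$ be biharmonic, with constant sectional curvature $K$, and put
$\lambda=(n-1)(\delta-K)-\kappa$. Then
\begin{equation}\label{gradf}
\grad f=PV+\lambda V,\qquad PS=SP,
\end{equation}
and
\begin{equation}\label{bochner}
\tfrac12\Div\grad w=|S|^2+|P|^2-\kappa w=|S|^2+V(f)+(n-1)Kw.
\end{equation}
In particular, if $w$ is a positive constant on an open set, then
$\kappa>0$ and $\eps>0$.
\end{corollary}

\begin{proof}
The Ricci identity gives $\Div S=\grad f+(n-1)KV$. Together with
\eqref{ric} and \eqref{nor}, this proves the formula for $\grad f$.
It follows that
$$
\ip{\nabla_X(PV)}{Y}=\Omega(X,Y,V,V)+2\ip{PSX}{Y}
$$
is symmetric in $X$ and $Y$, so $PS=SP$. Finally,
$\frac12\Div\grad w=|S|^2+\ip{\Div S}{V}$, and $P\neq0$ where $w>0$,
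since $\trace P=w$.
\end{proof}

\section{Biharmonic submanifolds of constant sectional curvature}

In this section $M$ is biharmonic and has constant sectional
curvature $K$. We shall prove that $S=0$. We work on a connected open
set on which $V\neq 0$, the eigenvalues of $P$ have constant
multiplicities, and the projection of $V$ on each eigendistribution
vanishes identically or nowhere. The union of such sets is dense in
$\{V\neq0\}$. By \eqref{gradf}, $S$ preserves the eigendistributions
of $P$.

\begin{proposition}\label{zero}
If $\delta=0$, then $S=0$.
\end{proposition}

\begin{proof}
The operators $A_X$ commute. In a common orthonormal eigenbasis the
symmetry of $C$ gives $A_{e_a}=\mu_ae_a\otimes e_a$. The vectors
$U_a=\mu_ae_a$ with $\mu_a\neq 0$ define local principal fields,
which are smooth because $e_a$ is a simple eigenvector of a generic
$A_X$. Lemma~\ref{principal} applies to them, and
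$P=\sum_aU_a\otimes U_a$.

Let $X\in\ker P$, so that $A_X=0$. By \eqref{dprinc} and
\eqref{dprinc2}, $D_a(X,Y)=0$ for $Y\perp U_a$. Then also
$D_a(X,U_a)=S(X,U_a)=0$, and so $D_aX=0$.

Group the indices into classes according to the eigenvalue $T_a$ of
$P$. For $a,b$ in different classes $S(U_a,U_b)=0$, so
$\gamma_{ab}=0$. Within one class, with $r$ elements and eigenvalue
$t$, we have $\gamma_{ab}=\gamma_{bb}$ and $\gamma_{ab}=\gamma_{ba}$.
Hence all these functions have a common value $ty$. Let $V'$ be the
sum of the fields in the class. By Lemma~\ref{principal},
$$
\grad t=2yV',\qquad S(U_a,U_a)=(2-r)ty,\qquad
S(U_a,U_b)=2ty\quad(a\neq b).
$$
The product of \eqref{tan} with $U_a$ now gives $(4-r)y=0$. It is
enough to exclude the case $r=4$, $y\neq0$.

In that case $\nabla V'$ agrees with $S$ on the span of the class. It
has eigenvalue $4y$ on $V'$ and $-4y$ on the orthogonal complement of
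$V'$ in that span. For a unit field $X$ in this complement,
$$
4Kt=\ip{R(X,V')V'}{X}=-32y^2+4V'(y).
$$
Thus $V'(y)=8y^2+Kt$ and $V'(t)=8yt$. For every class, $\nabla V'$ is
symmetric and $\grad t=2yV'$, so $\grad y$ is proportional to $V'$.
The other classes therefore do not contribute to $V'(f)$, and
$V'(f)=-8V'(y)$. By \eqref{gradf},
$$
16y^2=-t^2-(\lambda+2K)t.
$$
Differentiating along $V'$ and dividing by $8y$, we obtain
$32y^2+4Kt=-2t^2-(\lambda+2K)t$. The last two equations give
$\lambda=2K$, that is, $\kappa=-(n+1)K$, and $16y^2=-t(t+4K)$. So
$\eps=K<0$ and $\kappa>0$, a contradiction.
\end{proof}

From now on let $\delta\neq0$. If $PX=tX$, applying
$[A_Y,P]=-\delta Y\wedge V$ to $X$ gives
\begin{equation}\label{key}
(t-P)A_XY=\delta\big(\ip{X}{Y}V-\ip{X}{V}Y\big).
\end{equation}
Taking $Y\perp X$ in the same eigenspace, we see that \textit{an
eigenspace of $P$ which is not orthogonal to $V$ is one-dimensional}.

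\begin{proposition}\label{generic}
If no eigenspace of $P$ is orthogonal to $V$, then $S=0$.
\end{proposition}

\begin{proof}
The operator $P$ has distinct eigenvalues $t_1,\dots,t_n$, with unit
eigenvectors $e_i$. Write $Se_i=s_ie_i$ and $v_i=\ip{V}{e_i}\neq 0$.
By \eqref{key}, $C(e_j,e_j,e_i)=\delta v_i/(t_j-t_i)$ for $j\neq i$.
As $\sum_jC(e_j,e_j,e_i)=v_i$, equation \eqref{tan} becomes
$$
3s_i+2\delta\sum_{j\neq i}\frac{s_j-s_i}{t_j-t_i}=0,
\qquad i=1,\dots,n.
$$
Let $s(x)$ be the polynomial of degree less than $n$ with
$s(t_i)=s_i$. Then
$$
3s(x)+2\delta\Big(\sum_{j=1}^n\frac{s(x)-s(t_j)}{x-t_j}-s'(x)\Big)
$$
has degree less than $n$ and $n$ roots, so it vanishes. If $s$ were
non-zero, the expression in parentheses would have lower degree than
$s$. Hence $s=0$.
\end{proof}

Now let $E$ be an eigendistribution of $P$ orthogonal to $V$, with
eigenvalue $t$ and rank $m$. Let $F=E^\perp$, and denote the
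projection on $F$ by a superscript. Inverting $t-P$ on $F$, we put
$$
U=\delta(t-P)^{-1}V,\qquad q=|U|^2+\delta,\qquad r=m+1,\qquad
DZ=(\nabla_ZU)^F.
$$
A dot will denote the derivative along $U$, and $\omega$ a complex
number with $\omega^2=K\delta$. Below, $X,Y$ are sections of $E$,
$W,W'$ are sections of $F$, and $Z$ is arbitrary.

By \eqref{key}, $(A_XZ)^F=\ip{X}{Z}U$. Hence $A_WX=\ip{U}{W}X$, and
$A_W$ preserves $F$. The $F$-component of
$[A_W,A_X]X=-\delta|X|^2W$ gives $A_UW=\ip{U}{W}U-\delta W$. Thus
\begin{equation}\label{AU}
A_U=U\otimes U-\delta I+q\,\Pi_E,\qquad
t=\ip{U}{V}=rq-(n+1)\delta,
\end{equation}
where $\Pi_E$ is the projection on $E$. The two expressions for $t$
come from $A_VX=tX$ and from the trace of $A_U$. Multiplying
\eqref{tan} and \eqref{gradf} by $U$, and differentiating $t$, we
obtain
\begin{align}
&\delta f=S(U,U)+q\trace(S|_E)+\tfrac14\dot w,\label{f1}\\
&\dot f=t^2+\lambda t-\delta w,\label{f2}\\
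&S(U,Z)+\ip{DZ}{V}=rZ(q).\label{f3}
\end{align}

For $b\in F$ consider the symmetric operator
$Q_b=A_b-b\otimes U-U\otimes b$ on $F$. It satisfies
\begin{equation}\label{Q}
Q_bU=-qb,\qquad Q_bV=(P-t)b-\ip{b}{V}U.
\end{equation}
Differentiating $C(Y,W,W')=0$ and the expression \eqref{AU} of
$C(U,W,W')$, we get
\begin{align}
\Omega(Z,Y,W,W')&=-Q_{(\nabla_ZY)^F}(W,W'),\label{d1}\\
\Omega(Z,U,W,W')&=-Q_{DZ}(W,W').\label{d2}
\end{align}
Also, since $Y\perp V$ and $S$ preserves $F$,
\begin{equation}\label{d3}
\ip{\nabla_WY}{V}=-S(W,Y)=0.
\end{equation}

\begin{proposition}\label{null}
The function $q$ does not vanish on any open set.
\end{proposition}

\begin{proof}
Assume that $q=0$. Then $|U|^2=-\delta>0$, $t$ is constant and
$DZ\perp U$. Let $W_0=(t-P)^{-1}U\in F$, so that $\ip{V}{W_0}=-1$.
For $b\in F$, \eqref{gauss} gives
$$
(t-P)A_bW_0=A_bU-\delta(b\wedge V)W_0=\ip{b}{U}U+\delta\ip{b}{W_0}V.
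$$
Hence $A_{W_0}=W_0\otimes U+U\otimes W_0$ on $F$, and the trace of
$A_{W_0}$ gives $(m+2)\ip{U}{W_0}=-1$. Therefore $Q_bW_0=b/(m+2)$ for
$b\perp U$, and by \eqref{d2}
$$
\ip{DZ}{W}=-(m+2)\,\Omega(Z,U,W,W_0).
$$
So $D$ is symmetric on $F$, and consequently $DU=0$. By \eqref{d1}
and \eqref{Q} we have $\Omega(W,Y,U,W_0)=0$, so $DY=0$. Comparing
\eqref{d1} with \eqref{d2} we now get $Q_{(\nabla_UY)^F}=0$. Then
$(\nabla_UY)^F=0$, by \eqref{Q} and \eqref{d3}.

Thus the integral curves of $U$ are geodesics, $E$ and $F$ are
parallel along them, and $\nabla U$ maps $E$ into $E$. The Riccati
equation for $\nabla U$ gives $\dot D+D^2=\omega^2I$ on
$F\cap U^\perp$, and \eqref{f3} gives $\dot V=-DV$. Diagonalizing $D$
at the initial point of such a curve, we find
\begin{equation}\label{wsum}
w(\tau)=w_0+\sum_i\frac{v_i^2}{G_i(\tau)^2},
\end{equation}
where $w_0$ and $v_i$ are real constants and $G_i$ are non-zero real
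solutions of $\ddot G=\omega^2G$.

On the other hand, \eqref{f1} reads $4\delta f=\dot w$. So, by
\eqref{f2}, $\ddot w+4\delta^2w$ is constant. By analyticity, the
right-hand side of \eqref{wsum} is then bounded and periodic on
$\mathbb{R}$. Each term of the sum is non-negative, and is either
unbounded or convergent as $\tau\to+\infty$. It follows that
$\dot w=0$. Hence $f=0$ and, by \eqref{f2}, $w$ is constant.
Corollary~\ref{conseq} gives $K\leq0$ and $\eps>0$, which contradicts
$\delta<0$.
\end{proof}

We may therefore assume that $q$ vanishes nowhere.

\begin{lemma}\label{warped}
The distribution $F$ is totally geodesic, and there is a section $b$
of $F$ such that $(\nabla_XY)^F=\ip{X}{Y}b$. Moreover,
\begin{equation}\label{beq}
D|_F=-Q_b,\qquad W(q)=2q\ip{b}{W},\qquad \nabla_Wb=\ip{b}{W}b+KW,
\end{equation}
and $S|_E=-\ip{V}{b}I$. The function $k=(|b|^2+K)/q$ is constant on
the leaves of $F$, and $k=0$ if $m\geq2$.
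\end{lemma}

\begin{proof}
Fix $Y$ and put $b_W=(\nabla_WY)^F$. By \eqref{d1} and the symmetry
of $\Omega$,
$$
Q_{b_U}W=Q_{b_W}U=-qb_W.
$$
Multiplying by $V$ and using \eqref{d3}, we get $Q_{b_U}V=0$. By
\eqref{Q} and \eqref{d3} this gives $b_U=0$, and then $b_W=0$ for all
$W$. So $F$ is totally geodesic.

Differentiating $C(X,Y,W')=\ip{X}{Y}\ip{U}{W'}$ along $W$ and
comparing with \eqref{d1}, we obtain
$Q_{(\nabla_XY)^F}=-\ip{X}{Y}D|_F$. Applied to $U$, this gives
$(\nabla_XY)^F=\ip{X}{Y}b$ with $qb=DU$. The first two formulas in
\eqref{beq} follow, and so does the one for $S|_E$. The third is the
$F$-component of $R(W,X)X=K|X|^2W$. Together they give $W(k)=0$.

Let $m\geq 2$. The leaves of $E$ are totally umbilical, with
sectional curvature $K+|b|^2$. By \eqref{d1},
$\Omega(U,Y,W,W')=0$. So $DY=0$, by \eqref{d2} and \eqref{Q}, and $q$
is constant on these leaves. The restriction $C^E$ of $C$ to a leaf
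is trace-free. Its covariant derivative is $\Omega$ plus $\ip{b}{U}$
times the sum of the three products of the metric with itself, and is
therefore totally symmetric. By \eqref{gauss}, the associated
operators satisfy $[A^E_X,A^E_Y]=-qX\wedge Y$. Then \eqref{ric} gives
$|A^E_Y|^2=(m-1)q|Y|^2$, so $q>0$. By Lemma~\ref{positive} the leaf
is flat, that is, $k=0$.
\end{proof}

\begin{proposition}\label{bzero}
We have $b=0$.
\end{proposition}

\begin{proof}
We work on a leaf $\Sigma$ of $F$ and put $\beta=\ip{b}{U}$.

\smallskip
\noindent\textbf{Step 1: integration along $U$.} From \eqref{beq},
\begin{equation}\label{qbeta}
\dot q=2q\beta,\qquad\dot\beta=\beta^2-\omega^2+kq^2.
\end{equation}
Define $\ell$ by $\beta^2=\omega^2+\ell q+kq^2$. Then $\dot\ell=0$,
and $p=1/q$ satisfies
\begin{equation}\label{peq}
\dot p^2=4(\omega^2p^2+\ell p+k),\qquad\ddot p=4\omega^2p+2\ell.
\end{equation}
So, along an integral curve of $U$, $p$ extends to an entire function
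of the parameter $\tau$.

Endow $\Sigma\times\mathbb{R}$ with the possibly Lorentzian metric
$\hat g=\ip{\,}{\,}-q^{-1}d\theta^2$. By \eqref{beq} the warping
function $a=|q|^{-1/2}$ satisfies $\nabla da=-Ka\ip{\,}{\,}$, so
$\hat g$ has constant curvature $K$. Let $\hat U$ and $\hat V$ be the
fields dual to the closed forms $U^\flat-d\theta$ and
$V^\flat-r\,d\theta$. Then $\hat U$ projects to $U$ and, by
\eqref{AU},
$$
\hat g(\hat U,\hat U)=-\delta,\qquad
\hat g(\hat U,\hat V)=-(n+1)\delta.
$$
Put $y=\hat g(\hat V,\hat V)$ and $\Lambda=\Div\hat U$. Since
$\trace(D|_F)=(m+2)\beta-\ip{V}{b}$ and $\dot a=-\beta a$,
\begin{equation}\label{yL}
y=w-r^2q,\qquad\Lambda=r\beta-\ip{V}{b}.
\end{equation}
The integral curves of $\hat U$ are geodesics. Along them the
self-adjoint operator $\hat D=\hat\nabla\hat U$ satisfies
$\hat\nabla_{\hat U}\hat D+\hat D^2=\omega^2I$ on $\hat U^\perp$, and
$\hat\nabla_{\hat U}\hat V=-\hat D\hat V$. In a parallel frame of
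$\hat U^\perp$ we therefore have $\hat D=\dot GG^{-1}$, where
$$
G=\dot s\,I+s\,\hat D(0),\qquad s=\frac{\sinh\omega\tau}{\omega}
\quad(s=\tau\text{ if }\omega=0).
$$
The component of $\hat V$ in $\hat U^\perp$ is $G^{-1}v$, with $v$
constant. Consequently
$$
\Lambda=\frac{d}{d\tau}\log\det G,\qquad
y=\text{constant}+\hat g(G^{-2}v,v).
$$
These functions are meromorphic on $\mathbb{C}$. All residues of $y$
vanish, because $G^{-2}$ is the derivative of $sG^{-1}$.

By \eqref{f3}, $S(U,U)=r\dot q-q\ip{V}{b}$. Using \eqref{yL},
equations \eqref{f1} and \eqref{f2} become
\begin{align}
&\delta f=\tfrac14\dot y+\tfrac14r(4-r)\dot q+rq\Lambda,\label{m1}\\
&\delta\dot f+\delta^2y=\delta r^2q^2
+\delta r\big(\lambda-(2n+2+r)\delta\big)q+\text{constant}.\label{m2}
\end{align}
We extend $f$ by \eqref{m1}, and then \eqref{m2} holds on all of
$\mathbb{C}$.

At a point where $p\neq0$, a pole of $y$ would give $\ddot y$ a pole
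of order at least three, which no other term of \eqref{m2} could
cancel. So $y$ is regular there, and then so is $\Lambda$. Thus
\textit{every zero of $\det G$ is a zero of $p$}.

\smallskip
\noindent\textbf{Step 2: the case $k\neq0$.} Here $r=2$, by
Lemma~\ref{warped}. Suppose that $p$ has a zero. It is simple, by
\eqref{peq}. By \eqref{m2}, $y$ has at most a simple pole there, and
hence no pole. If $\det G$ vanishes there to order $\nu\geq0$, then
$\delta f=\frac14\dot y+\dot q+2q\Lambda$ has a double pole, with
coefficient $(2\nu-1)\operatorname{Res}q\neq0$. So $\dot f$ has a
triple pole, contrary to \eqref{m2}.

Thus $p$ has no zeros. By \eqref{peq} it is constant or a multiple of
$e^{\pm2\omega\tau}$, and a non-constant exponential would force
$k=0$. Hence $\beta=0$ on $\Sigma$, and \eqref{qbeta} gives
$kq^2=\omega^2$. So $q$ is constant on $\Sigma$, and $b=0$.

\smallskip
\noindent\textbf{Step 3: the case $k=0$.} Now $|b|^2=-K$, and we have
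to exclude $K<0$. Assume that $K<0$. Then $\omega\neq0$, and $q$ is
not constant on any open subset of $\Sigma$.

Consider first a curve on which $\ell\neq0$. By \eqref{peq},
$p=\ell\,\omega^{-2}\sinh^2\omega(\tau-\tau_0)$ for some
$\tau_0\in\mathbb{C}$. Up to a constant, $\det G$ is a product of at
most $n$ factors of the form $e^{\pm\omega\tau}$ or
$\sinh\omega(\tau-\tau_i)$, and by Step 1 we may take
$\tau_i=\tau_0$. Therefore $\Lambda=-\nu\beta+j\omega$, with integers
$j$ and $0\leq\nu\leq n$. By \eqref{m2}, $y$ has at most a double
pole at $\tau_0$. As $y$ and $q$ have no residues, $y-\alpha q$ is
regular at $\tau_0$ for some constant $\alpha$. Modulo regular terms,
$$
\delta f=\Gamma\dot q+rj\omega q,\qquad
4\Gamma=\alpha+r(4-r-2\nu).
$$
From \eqref{qbeta} we have $\ddot q=6\ell q^2+4\omega^2q$. The
functions $q^2$, $\dot q$ and $q$ have poles of orders $4$, $3$ and
$2$, so \eqref{m2} gives
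$$
6\Gamma\ell=\delta r^2,\qquad j=0,\qquad
4\omega^2\Gamma+\delta^2\alpha
=\delta r\big(\lambda-(2n+2+r)\delta\big).
$$
In case (S) we have $f=0$, so $\Gamma=0$, and such a curve cannot
exist. In case (L) we have $\lambda=-4\eps-2(n-1)K$, and the last
equation becomes
$$
\eps\alpha=r\big(2(r+\nu)K-(2n+6+r)\eps\big).
$$
Since $K\neq 0$, this forces $\eps\neq0$, and then $\nu$ determines
$\alpha$, $\Gamma$ and $\ell$. In either case the continuous function
$\ell$ takes finitely many values, so it is constant on $\Sigma$.
Moreover, by \eqref{yL},
\begin{equation}\label{Vb}
\ip{V}{b}=(r+\nu)\beta\qquad\text{if }\ell\neq0.
\end{equation}

We pass to a connected open subset of $\Sigma$ where $\beta\neq0$.
Differentiating $\beta^2=\omega^2+\ell q$ by means of \eqref{beq}, we
find $Db=-KU-(\omega^2/\beta)b$. Since $Db=-Q_bb$, this means that
$A_bb=(\beta+\omega^2/\beta)b$. For $Z\perp b$, equation
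\eqref{gauss} gives $[A_Z,A_b]b=\omega^2Z$, that is,
$$
(A_b-\beta)(A_b-\omega^2/\beta)=0\quad\text{on }b^\perp.
$$
Hence $\ip{V}{b}=\trace A_b=n_1\beta+n_2\omega^2/\beta$, with
positive integers $n_1,n_2$ whose sum is $n+1$. If $\ell\neq0$,
comparison with \eqref{Vb} shows that $\beta$, and therefore $q$,
takes finitely many values. This is a contradiction.

If $\ell=0$, then $\beta^2=\omega^2$, so
$A_b=\beta(I+b\otimes b/|b|^2)$ and $\ip{V}{b}=(n+1)\beta$ is
constant. Differentiating the last relation gives $Sb=-KV'$, where
$V'$ is now the component of $V$ orthogonal to $b$. In particular
$b(|V'|^2)=-2K|V'|^2$. The products of \eqref{tan} and \eqref{gradf}
with $b$ are
$$
2\beta f=K|V'|^2,\qquad b(f)=\beta|V'|^2+\text{constant}.
$$
It follows that $(\beta^2+K^2)|V'|^2$ is constant, and so $V'=0$.
Then $t=\ip{U}{V}$ is constant, and by \eqref{AU} so is $q$. This is
again a contradiction.
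\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{main}
Let $M^n$, $n\geq2$, be an integral submanifold of a Sasakian space
form $N^{2n+1}(c)$ or a Lagrangian submanifold of a complex space
form. If $M$ is proper-biharmonic and has constant sectional
curvature, then $\eps>0$, $M$ is flat and its cubic form is parallel.
\end{theorem}

\begin{proof}
We first show that $S=0$ on the open sets considered above. By
Propositions~\ref{zero} and~\ref{generic}, we may assume that
$\delta\neq0$ and that some eigendistribution $E$ is orthogonal to
$V$. For each such $E$, Propositions~\ref{null} and~\ref{bzero} give
$b=0$ on a dense open subset. There $S|_E=0$, by Lemma~\ref{warped},
and $SU=0$, by \eqref{f3} and \eqref{beq}. Every eigenspace of $P$
which is not orthogonal to $V$ is an $S$-invariant line on which $U$
has a non-zero component. So $S$ vanishes on these eigenspaces too.

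Clearly $S=0$ on the interior of $\{V=0\}$. By continuity $S=0$ on
$M$, and $V$ is a non-zero parallel field. This implies $K=0$, and
$\eps>0$ by Corollary~\ref{conseq}. Thus $\delta=\eps>0$, and
Lemma~\ref{positive} gives $\Omega=0$.
\end{proof}

\section{Proper-biharmonic integral submanifolds of constant
curvature in Sasakian space forms}

For $c>-3$, a Sasakian space form is locally isomorphic to the sphere
$\mathbb{S}^{2n+1}(c)\subset\mathbb{C}^{n+1}$ with Tanno's deformed
structure (see \cite{T,B}). On the contact distribution the deformed
metric is $1/\eps$ times the round one, and the two Levi-Civita
connections agree on horizontal vector fields. Hence the position
vector of an integral submanifold $M^n$ satisfies
\begin{equation}\label{position}
(\nabla dx)(X,Y)=\mathrm{i}\,dx(A_XY)-\eps\ip{X}{Y}x.
\end{equation}
This is a linear system for the unitary frame
$\{x,dx(e_i)/\sqrt\eps\}$. So the metric and the cubic form determine
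$x$ up to a unitary transformation.

For positive numbers $\rho_0,\dots,\rho_n$ with $\sum_a\rho_a^2=1$,
consider the flat integral submanifold
\begin{equation}\label{torus}
x(\theta)=(\rho_0e^{\mathrm{i}\theta_0},\dots,
\rho_ne^{\mathrm{i}\theta_n}),\qquad\sum_a\rho_a^2\theta_a=0.
\end{equation}
By \eqref{position}, the fields $U_a=\grad\theta_a$ are principal.
They are parallel, and $T_a=\eps/\rho_a^2$.

\begin{proposition}\label{tori}
The metric and the cubic form of \eqref{torus} satisfy \eqref{tan},
\eqref{nor} and $V\neq0$ if and only if the radii $\rho_a$ take
exactly two values $\rho\neq\rho'$ and
$$
\frac1{\rho^2}+\frac1{\rho'^2}=n+3+\frac{\kappa}{\eps}.
$$
\end{proposition}

\begin{proof}
Since $S=0$ and $K=0$, the equations reduce to $PV+\lambda V=0$, with
$\lambda=(n-1)\eps-\kappa$. Put
$t_a=\ip{U_a}{V}=\eps(\rho_a^{-2}-n-1)$. Taking products with the
fields $U_a$, the condition becomes
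$$
t_a^2+\lambda t_a=\eps w,\qquad a=0,\dots,n.
$$
We always have $\sum_a\rho_a^2t_a=0$ and
$\sum_a\rho_a^2t_a^2=\eps\sum_at_a=\eps w$. So the condition says
exactly that $t_a^2+\lambda t_a$ does not depend on $a$. Now $V=0$ if
and only if all radii are equal. Otherwise the condition holds if and
only if the numbers $t_a$ take two values whose sum is $-\lambda$,
and this is the stated relation.
\end{proof}

\begin{theorem}\label{sasakian}
An integral submanifold $M^n$, $n\geq2$, of constant sectional
curvature in a Sasakian space form $N^{2n+1}(c)$ is proper-biharmonic
if and only if $c>-3$ and $M$ is locally congruent to \eqref{torus},
where the radii take exactly two values $\rho\neq\rho'$ and
$$
\frac1{\rho^2}+\frac1{\rho'^2}=2(n+3)-\frac{16}{c+3}.
$$
\end{theorem}

\begin{proof}
Let $M$ be proper-biharmonic. By Theorem~\ref{main} and
Lemma~\ref{positive}, $c>-3$ and $M$ is flat, with parallel principal
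fields $U_0,\dots,U_n$. In Euclidean coordinates $u$ on $M$ put
$\theta_a=\ip{U_a}{u}$ and $\rho_a^2=\eps/T_a$. By \eqref{parseval},
formula \eqref{torus} defines an isometric integral immersion. It has
the same principal fields as $M$, hence the same cubic form, and so
it is locally congruent to $M$. The condition on the radii, and the
converse, follow from Propositions~\ref{equation} and~\ref{tori}.
\end{proof}

\begin{corollary}\label{threshold}
The space $N^{2n+1}(c)$ contains an $n$-dimensional proper-biharmonic
integral submanifold of constant sectional curvature if and only if
$$
c\geq\frac{16}{n+5-2\sqrt n}-3.
$$
For $c=1$ these submanifolds are given by \eqref{torus} with $n_1$
radii equal to $1/\sqrt{2n_1}$ and $n_2$ radii equal to
$1/\sqrt{2n_2}$, where $n_1+n_2=n+1$ and $1\leq n_1<n_2$.
\end{corollary}

\begin{proof}
Let $n_1$ and $n_2$ be the multiplicities of $\rho$ and $\rho'$, and
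put $u=n_1\rho^2\in(0,1)$. The condition in Theorem~\ref{sasakian} is
$$
\frac{n_1}{u}+\frac{n_2}{1-u}=2(n+3)-\frac{16}{c+3},\qquad
u\neq\frac{n_1}{n+1}.
$$
The left-hand side has minimum
$(\sqrt{n_1}+\sqrt{n_2})^2\geq(1+\sqrt n)^2$, and takes each larger
value twice. For $n_1=1$ the minimum is attained at
$u=1/(1+\sqrt n)\neq1/(n+1)$. This proves the first claim. For $c=1$
the roots are $n_1/(n+1)$ and $1/2$.
\end{proof}

\begin{remark}
For $n=3$, Theorem~\ref{sasakian} solves for every $c$ the algebraic
system which describes the flat submanifolds in
\cite[Theorem 4.2]{FO}. They exist exactly when
$c\geq\frac{-7+8\sqrt3}{13}$. For $c=1$ we recover the submanifold of
\cite[Corollary 5.2]{FO}, with one radius $1/\sqrt2$ and three radii
$1/\sqrt6$.
\end{remark}

\section{Proper-biharmonic Lagrangian submanifolds of constant
curvature in complex space forms}

The Hopf fibration maps \eqref{torus} onto the Lagrangian torus
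$$
\{[z_0:\dots:z_n]\ :\ |z_a|=\rho_a\}\subset\mathbb{C}P^n.
$$
For $j=1,\dots,n$, let $\zeta_j$ be the positive root of
$$
\zeta^2+(n+1-2j)\zeta-2(n+3)=0.
$$
The left-hand side is positive at $n+3$, so $\zeta_j<n+3$. We denote
by $\mathcal{T}_j$ the torus with $j$ radii equal to
$(n+3+\zeta_j)^{-1/2}$ and $n+1-j$ radii equal to
$(n+3-\zeta_j)^{-1/2}$.

\begin{theorem}\label{lagrangian}
A Lagrangian submanifold $M^n$, $n\geq2$, of constant sectional
curvature in a complex space form of holomorphic sectional curvature
$4\eps$ is proper-biharmonic if and only if $\eps>0$ and $M$ is
locally congruent to one of the tori
$\mathcal{T}_1,\dots,\mathcal{T}_n$ of $\mathbb{C}P^n$. No two of
these tori are locally congruent.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we need only consider $\eps>0$, and we may
rescale so that $\eps=1$. A local horizontal lift of $M$ to
$\mathbb{S}^{2n+1}(1)$ has the same metric and cubic form as $M$. If
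$M$ is proper-biharmonic, this lift is congruent to \eqref{torus},
exactly as in the proof of Theorem~\ref{sasakian}.

By Propositions~\ref{equation} and~\ref{tori}, the projection of
\eqref{torus} is proper-biharmonic if and only if the numbers
$\rho_a^{-2}$ take exactly two values $n+3\pm\zeta$, with $\zeta>0$.
If the larger value occurs $j$ times, then $\sum_a\rho_a^2=1$ is
equivalent to $\zeta=\zeta_j$. Finally, $j$ is the multiplicity of
the largest $T_a$, so it is a local invariant.
\end{proof}

For a Lagrangian submanifold, $J$ identifies the Levi-Civita
connection with the normal connection. So the normal bundle is flat
exactly when $M$ is flat, and we obtain

\begin{corollary}
A biharmonic Lagrangian submanifold of $\mathbb{C}^n$ or
$\mathbb{C}H^n$, $n\geq 2$, with constant sectional curvature is
minimal. In particular, this holds when its normal bundle is flat.
\end{corollary}

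\begin{remark}
The biharmonicity of the tori $\mathcal{T}_j$ is known from
\cite{Z,FLMO}. What Theorem~\ref{lagrangian} adds is that there are
no other examples of constant curvature; the case $n=2$ was treated
in \cite{FLO}. For $n=3$, the three tori are the flat ones found in
\cite[Section 6]{FO} among the parallel submanifolds.
\end{remark}

\end{document}
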